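\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\SG}{\mathfrak S}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\Aut}{Aut}

\title{Cubic fourfolds with many planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cubic fourfold, plane, discriminant sextic, Eckardt point, spherical code}
\subjclass[2020]{Primary: 14J35, 14N20; Secondary: 14N25, 14P25}

\begin{document}

\begin{abstract}
We give a short computer-free proof of the theorem of Degtyarev, Itenberg, and
Ottem that exactly three smooth complex cubic fourfolds contain more than $350$
planes, their plane counts being $405$, $357$, and $351$. The proof uses neither
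integral lattices nor the period map, and it lowers the threshold to $345$.
\end{abstract}

\maketitle

\section{Introduction}

Every smooth cubic surface has $27$ lines. On a quartic surface, the number of
lines depends on the surface, and the search for the extremal quartics started
with B.~Segre~\cite{Segre}. Planes in cubic fourfolds behave like lines on
quartics: a general cubic has none, while special ones have hundreds. The
extremal cubics were determined by A.~Degtyarev, I.~Itenberg, and
J.~C.~Ottem~\cite{DIO}. They are the \emph{Fermat cubic}, the
\emph{Clebsch--Segre cubic}, and the \emph{$351$-cubic}, given respectively by
\begin{gather*}
x_0^3+\dots+x_5^3=0,\\
x_0+\dots+x_6=x_0^3+\dots+x_6^3=0,\\
x_0x_1^2-x_2^3-x_0^2x_2=x_3x_4^2-x_5^3-x_3^2x_5.
\end{gather*}
We give a new proof of their main theorem, in a slightly stronger form:
\cite[Theorem 1.1]{DIO} has $350$ in place of $345$.

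\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
Up to projective equivalence, the smooth complex cubic fourfolds with more than
$345$ planes are
\begin{itemize}
\item the Fermat cubic, which has $405$ planes,
\item the Clebsch--Segre cubic, which has $357$ planes, and
\item the $351$-cubic, which has $351$ planes.
\end{itemize}
\end{theorem}

The real counterpart, also due to~\cite{DIO}, follows with little extra work.

\begin{theorem}[see \S\ref{proof.real}]\label{th.real}
A smooth cubic fourfold defined over $\RR$ has fewer than $357$ real planes,
unless it is equivalent over $\RR$ to the Clebsch--Segre cubic, all of whose
$357$ planes are real.
\end{theorem}

The proof in~\cite{DIO}, the only one known to us, embeds a modification of the
lattice of algebraic cycles into one of the $24$ Niemeier lattices, searches
these lattices by computer, and identifies the output by the global Torelli
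theorem. We work instead with the number $k_P$ of nodes of the discriminant
sextic of a plane~$P$. There are three steps. First, a moment inequality shows
that a cubic with more than $345$ planes has a plane with $k_P\ge11$. Second, the
sextic of such a plane has at least three components, and this forces the cubic
to have an Eckardt point~$o$. Third, the number of planes is then exactly
\[
297+2\sum_{P\ni o}(k_P-10),
\]
and the sum is bounded in terms of the involutions of a cubic \emph{surface}.
Only two explicit families remain, and their planes are counted directly. Apart
from textbook facts, the only input is the list of automorphism groups of cubic
surfaces.

Several ingredients have a history. The inequalities~\eqref{eq.positive} and the
way they give the bound $405$ are an instance of the linear programming method of
Delsarte, Goethals, and Seidel~\cite{DGS}. Lemma~\ref{lem.nodal} is well known,
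see Beauville~\cite{Beauville} and Voisin~\cite{Voisin}.
Proposition~\ref{prop.blocks} is a matrix version of the fact that a theta
characteristic on a nodal curve which is not locally free at any node splits over
the components; for the dictionary, see~\cite{Beauville,Stellari}. Cubics with an
Eckardt point and their $27$ planes are studied by Laza, Pearlstein, and
Zhang~\cite{LPZ}, and the sextics of these planes by Hartlieb~\cite{Hartlieb}.
Counting planes by their incidence with a hyperplane section imitates the
classical count of lines on a quartic. Finally, Lemma~\ref{lem.split} and the
equation of the $351$-cubic are due to Koike~\cite{Koike}, and the $357$ planes
in the Clebsch--Segre cubic were found by Hulek and Sch\"utt (see~\cite{DIO}).
What we need from these sources is reproved below.

In \S\ref{S.prelim} we collect the background and count the planes in the Fermat
cubic and the $351$-cubic. The first two steps occupy \S\ref{S.reduction}, and
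the third one, \S\ref{S.Eckardt}. The theorems are deduced in \S\ref{S.proofs}.

\section{Preliminaries}\label{S.prelim}

This section contains the known facts on which the proof rests. Throughout,
$X=\{F=0\}\subset\PP^5$ is a smooth complex cubic and $N$ is the number of planes
in~$X$. The \emph{axis} of a linear involution is its projectivized
$(-1)$-eigenspace. A \emph{reflection} is a linear involution whose axis is a
point.

\subsection{The discriminant sextic (see \cite{Beauville,Voisin})}
Given a plane $P\subset X$, choose coordinates $(x,y)\in\CC^3\oplus\CC^3$ with
$P=\{y=0\}$, and write
\begin{equation}\label{eq.M}
F=x\tp l(y)x+2q(y)\tp x+c(y),\qquad
M(y):=\begin{bmatrix}l(y)&q(y)\\ q(y)\tp&c(y)\end{bmatrix}.
\end{equation}
Here $M$ is a symmetric $4\times4$ matrix, and the entries of $l$, $q$, $c$ have
degrees $1$, $2$, $3$. Each $y\in\PP^2$ determines a $3$-space through~$P$, which
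cuts $X$ in $P$ and the quadric $Q_y$ with matrix $M(y)$. We write $\Delta$ both
for $\det M$ and for the curve that it defines.

The net of conics $x\tp l(y)x$ is spanned by the restrictions of the
$\partial F/\partial y_i$ to~$P$. As $X$ is smooth, these three conics have no
common zero. Hence they are linearly independent and, by Bertini's theorem, the
net has a smooth member:
\begin{equation}\label{eq.net}
P\not\subset Q_y\quad\text{for all $y\in\PP^2$},\qquad \det l\not\equiv0.
\end{equation}
A \emph{triple} is a set of three distinct planes forming a section of $X$ by a
$3$-space.

\begin{lemma}\label{lem.nodal}
The curve $\Delta$ is a reduced sextic with at most nodes as singularities. The
corank of $M$ is $1$ at its smooth points and $2$ at its nodes. If $k_P$ denotes
the number of nodes, then $P$ belongs to exactly $k_P$ triples and meets exactly
$2k_P$ planes of~$X$ in a line.
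\end{lemma}

\begin{proof}
Let $K\ne0$ be the kernel of $M$ at some point of $\PP^2$, and let $s_1,s_2$ be
affine coordinates centered at that point. Over this chart, the blow-up of $X$
along $P$ is the hypersurface $\xi\tp M(s)\xi=0$ in $\PP^3\times\CC^2$. It is
smooth, so the quadratic forms $\mu_i:=(\partial M/\partial s_i)(0)|_K$, $i=1,2$,
have no common zero in $\PP(K)$. Thus $\dim K\le2$. Up to a nonzero factor and
terms of higher order, $\det M(s)$ equals $\det(s_1\mu_1+s_2\mu_2)$. If
$\dim K=1$, this is a nonzero linear form. If $\dim K=2$, it has two distinct
linear factors, since a base point free pencil of binary quadrics has two
singular members. This proves the first two assertions.

The planes meeting $P$ in a line are the components of the quadrics $Q_y$ of rank
at most~$2$. These quadrics lie over the nodes, and each consists of two distinct
planes, which differ from $P$ by~\eqref{eq.net}.
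\end{proof}

\subsection{Classes of planes (see \cite{Voisin})}
Let $H$ be the hyperplane class and $h:=H^2$. Then $h^2=3$ and $h\cdot[P]=1$. The
normal bundle of $P$ has total Chern class $(1+H)^3/(1+3H)=1+3H^2$, so $[P]^2=3$.
The classes in a triple add up to~$h$, and it follows that their pairwise
products are $-1$. Planes with a single common point meet transversally.
Therefore, the vectors $v_P:=(3[P]-h)/\sqrt3$ satisfy
\begin{equation}\label{eq.products}
v_P\cdot v_{P'}=3[P]\cdot[P']-1=
\begin{cases}
8&\text{if $P=P'$},\\
-4&\text{if $P\cap P'$ is a line},\\
2&\text{if $P\cap P'$ is a point},\\
-1&\text{if $P\cap P'=\varnothing$}.
\end{cases}
\end{equation}
They lie in the space of real primitive $(2,2)$-classes. This space has dimension
$h^{2,2}(X)-1=20$ and is Euclidean by the Hodge--Riemann relations. In
particular, the $v_P$ are uniformly separated points of a sphere, and $N$ is
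finite. The three vectors of a triple have zero sum. Summing over all triples, we
get
\begin{equation}\label{eq.balance}
\sum_Pk_Pv_P=0.
\end{equation}

\subsection{Cubic surfaces}
A smooth cubic surface has $27$ lines; each of them meets ten others, and at most
three pass through any point. We also use the following classical theorem. See
\cite[Theorem 9.5.8]{Dolgachev} for a computer-free proof, and also
\cite[Theorem 1.1 and \S1]{DD}.

\begin{theorem}\label{th.surfaces}
A smooth complex cubic surface $S$ is, in suitable coordinates, of one of the
following types.
\begin{enumerate}
\item\label{S.small}
$\Aut S$ is cyclic or is one of $(\ZZ/2)^2$, $\SG_3$, $\SG_3\times\ZZ/2$, $\SG_4$.
\item\label{S.Clebsch}
$S$ is the Clebsch surface $s_0+\dots+s_4=s_0^3+\dots+s_4^3=0$, and
$\Aut S=\SG_5$ permutes the coordinates.
\item\label{S.Fermat}
$S$ is the surface $u_1^3+\dots+u_4^3=0$, and $\Aut S$ is generated by
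permutations of the coordinates and their multiplications by cube roots of unity.
\item\label{S.cyclic}
$S$ is a surface $u_1^3+\dots+u_4^3+\lambda u_1u_2u_3=0$, and $\Aut S$ has order
$54$ or $108$ and cyclic Sylow $2$-subgroups.
\end{enumerate}
\end{theorem}

\subsection{The Fermat cubic and the $351$-cubic (see \cite{Koike})}
Call $X$ \emph{split} if it can be given by an equation
$g(x_0,x_1,x_2)=g'(x_3,x_4,x_5)$. The plane cubics $g=0$ and $g'=0$ are then
smooth.

\begin{lemma}\label{lem.split}
The Fermat cubic has $405$ planes, the $351$-cubic has $351$ planes, and any
other split cubic has $243$ or $297$ planes.
\end{lemma}

\begin{proof}
A plane in $X$ is a $3$-dimensional subspace $V\subset\CC^3\oplus\CC^3$ whose
projections $\alpha,\beta\colon V\to\CC^3$ satisfy
$g\circ\alpha=g'\circ\beta=:\varphi$. If one projection is invertible, then
$\varphi$ is a smooth cubic and the other one is invertible too. Such planes are
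the graphs of linear isomorphisms between the forms $g$ and~$g'$.

Otherwise, the two kernels are nonzero and intersect trivially, so one of the
projections has rank~$2$. Since a smooth cubic curve contains no line,
$\varphi\ne0$. As $\varphi$ is invariant under translations by both kernels, each
kernel has dimension~$1$ and $\varphi$ is the cube of a linear form. Thus the
images of $\alpha$ and $\beta$ are inflectional tangents. Conversely, the span of
each of the $81$ pairs of inflectional tangents cuts $X$ in three planes of this
kind, for a total of $243$.

The number of isomorphisms is $0$ if the $j$-invariants of the curves differ. If
they agree, it is $3\cdot9\cdot n$, where $n$ is the number of automorphisms of
the curve fixing a flex: $n=6$ for $j=0$, $n=4$ for $j=1728$, and $n=2$
otherwise. The first two cases are the Fermat cubic and the $351$-cubic.
\end{proof}

\section{Reduction to Eckardt cubics}\label{S.reduction}

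We call $X$ an \emph{Eckardt cubic} if $F$ is invariant under a reflection; the
axis is then an \emph{Eckardt point}. This section is devoted to the following
statement.

\begin{theorem}\label{th.reduction}
If $N>345$, then $X$ is an Eckardt cubic.
\end{theorem}

\subsection{A sextic with eleven nodes}

\begin{proposition}\label{prop.eleven}
One has $N\le405$. If $k_P\le10$ for all planes $P\subset X$, then $N\le345$.
\end{proposition}

\begin{proof}
We may assume that $N\ge346$. Put
\[
\sigma:=\sum_Pv_P,\qquad m_j:=\frac1N\sum_{P,P'}(v_P\cdot v_{P'})^j.
\]
Then
\begin{equation}\label{eq.positive}
m_1=\frac{|\sigma|^2}{N}\ge0,\qquad m_2\ge\frac{16}{5}N,\qquad
m_3\ge\frac{96}{11}m_1.
\end{equation}
Indeed, the symmetric $20\times20$ matrix $\sum v_P\otimes v_P$ has trace $8N$, so
its squared norm $Nm_2$ is at least $(8N)^2/20$. The last inequality is the
Cauchy--Schwarz inequality for the tensors $\Theta:=\sum v_P^{\otimes3}$ and
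$\Xi_{abc}:=\sigma_a\delta_{bc}+\sigma_b\delta_{ac}+\sigma_c\delta_{ab}$ (in an
orthonormal basis), since $|\Theta|^2=Nm_3$, $\Theta\cdot\Xi=24|\sigma|^2$, and
$|\Xi|^2=66|\sigma|^2$.

The polynomial $(u-2)(u+1)(u+4)=u^3+3u^2-6u-8$ equals $648$ at $u=8$ and vanishes
at the other values in~\eqref{eq.products}. Summing it over all pairs of planes
gives
\[
648=m_3+3m_2-6m_1-8N\ge\frac{30}{11}m_1+\frac85N.
\]
Hence $N\le405$. Since $N\ge346$, we also get $m_1\le36$.

Now suppose that all $k_P\le10$, and let $d\ge0$ be the mean value of $10-k_P$.
By~\eqref{eq.balance}, we have $10\sigma=\sum(10-k_P)v_P$, so
$10|\sigma|\le\sqrt8\,Nd$ and $m_1\le\frac{8}{100}Nd^2\le36d^2$. Multiplying the
two bounds on $m_1$ yields $m_1\le36d$. Finally, $(u-2)(u+1)$ equals $54$ at
$u=8$ and $18$ at $u=-4$. Summing this polynomial and using
Lemma~\ref{lem.nodal}, we obtain
\[
54+36(10-d)=m_2-m_1-2N\ge\frac65N-36d.
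\]
Thus $\frac65N\le414$, that is, $N\le345$.
\end{proof}

\subsection{Reducible sextics}
Fix a plane $P\subset X$, and let $r+1=r_P+1$ be the number of irreducible
components of its sextic~$\Delta$.

\begin{proposition}\label{prop.blocks}
After a linear change of coordinates $(x,y)\mapsto(Ax+\lambda(y),y)$, the matrix
$M$ is block diagonal, $M=M_1\oplus\dots\oplus M_r\oplus M_0$, and the
determinants of the blocks are the irreducible factors of~$\Delta$. If $M$ has
the form $[y_1]\oplus M'$ from the outset, the change can be chosen not to
involve~$x_1$.
\end{proposition}

\begin{proof}
Let $\Delta=\Delta_0\cdots\Delta_r$ be the factorization; we may assume $r>0$.
With the weights $w=(0,0,0,1)$, the $(a,b)$-entry of $M$ has degree $1+w_a+w_b$,
and that of $M^{-1}$ has the negative degree $-1-w_a-w_b$.

We expand $M^{-1}$ in partial fractions. By Lemma~\ref{lem.nodal}, the curves
$\Delta_i$ and $\Delta/\Delta_i$ meet transversally, and the adjugate matrix
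$\Delta M^{-1}$ vanishes at their common points. By Max Noether's $AF+BG$
theorem, its entries lie in the ideal $(\Delta_i,\Delta/\Delta_i)$. Hence there
is a symmetric matrix $R_i$ of rational functions, homogeneous of the same
degrees as $M^{-1}$, such that $R_i$ has poles along $\Delta_i$ only and
$M^{-1}-R_i$ has no pole along~$\Delta_i$. A homogeneous rational function of
negative degree without poles is zero. Therefore, $R_i$ is unique and
$M^{-1}=\sum R_i$.

Put $B_i:=R_iM$. Since $B_i=I-\sum_{j\ne i}B_j$ has no pole along $\Delta_i$, it
is a polynomial matrix. For $i\ne j$, the matrix
$R_iMR_j=B_iR_j=R_iB_j\tp$ has no poles and has entries of negative degree, so it
vanishes. Thus $B_iB_j=0$ and $B_i\tp MB_j=0$. In other words, the $B_i$ are
complementary projectors with $M$-orthogonal images.

The $(a,b)$-entry of $B_i$ has degree $w_b-w_a$, so
\[
B_i=\begin{bmatrix}A_i&\lambda_i(y)\\0&\epsilon_i\end{bmatrix},
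\]
where the $A_i$ are constant complementary projectors of $\CC^3$ and the
$\lambda_i$ are linear. One of the constants $\epsilon_i$, say $\epsilon_0$,
is~$1$ and the others are~$0$. Take a basis of the image of each $A_i$ in
$\CC^3\oplus0$, and add the last column $(\lambda_0(y),1)$ of~$B_0$. The passage
to this basis is a coordinate change of the required form. It makes $M$ block
diagonal, because each basis vector lies in the image of some~$B_i$. In the new
basis, $R_i=B_iM^{-1}$ is $M_i^{-1}$ padded with zeros. Hence $\det M_i$ vanishes
along $\Delta_i$ only, and so $\det M_i=\Delta_i$ up to a constant.

If $M=[y_1]\oplus M'$, then, by uniqueness, one of the $R_i$ is
$[y_1^{-1}]\oplus0$ and the others have zero first row and column. This gives the
last assertion.
\end{proof}

Let $d_i:=\deg\Delta_i$. For $i\ge1$, the block $M_i$ is a $d_i\times d_i$ matrix
of linear forms, so $d_1+\dots+d_r\le3$. Changing the signs of the $d_i$
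coordinates $x_a$ that belong to this block is an involution $\tau_i$
preserving~$F$. Its axis lies in $P$ and has dimension $d_i-1$.

\begin{corollary}\label{cor.nodes}
One has $k_P\le9+r_P$.
\end{corollary}

\begin{proof}
Let $\Gamma$ be the minor of $M_0$ obtained by deleting the last row and column
($\Gamma=1$ if $M_0$ has size~$1$). It has degree $d_0-3$ and divides $\det l$,
so $\Gamma\not\equiv0$ by~\eqref{eq.net}. At a node of $\Delta_0$, the other
blocks are invertible; hence $M_0$ has corank~$2$ and $\Gamma$ vanishes. By
B\'ezout's theorem, $\Delta_0$ has at most $\frac12d_0(d_0-3)$ nodes. By the
genus formula, each of the other components has at most $\frac12d_i(d_i-3)+1$
nodes. As $\sum d_i=6$, we get
\[
k_P\le r+\sum_i\tfrac12d_i(d_i-3)+\sum_{i<j}d_id_j=r+9.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.reduction}]
By Proposition~\ref{prop.eleven}, some plane $P$ has $k_P\ge11$. Then $r_P\ge2$
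by Corollary~\ref{cor.nodes}. Since $d_1+d_2\le3$, one of $\tau_1$, $\tau_2$ is a
reflection.
\end{proof}

\section{Eckardt cubics}\label{S.Eckardt}

Here we classify the Eckardt cubics with many planes.

\begin{theorem}\label{th.Eckardt}
An Eckardt cubic with $N>345$ is either split or projectively equivalent to the
Clebsch--Segre cubic. The latter has exactly $357$ planes.
\end{theorem}

Choose coordinates $z$, $t$, $u=(u_1,\dots,u_4)$ in which the reflection is
$z\mapsto-z$ and
\[
F=tz^2+f(t,u),\qquad f=f_3(u)+tf_2(u)+t^2f_1(u)+t^3f_0.
\]
(The coefficient of $z^2$ is nonzero because $X$ is not a cone.) The Eckardt
point is $o=\{t=u=0\}$. The tangent hyperplane $t=0$ at $o$ cuts $X$ in the cone
with vertex $o$ over the cubic surface $S=\{z=t=f_3=0\}$. This surface is smooth:
a singular point $u$ of $S$ would give a singular point of $X$ with $t=0$ and
$z^2=-f_2(u)$.

Let $G$ be the group generated by all linear involutions of the $(t,u)$-space
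that preserve both $t$ and~$f$. It is finite, as is the group of all linear
automorphisms of the smooth cubic form~$F$, see~\cite{MM}. Hence the subspace
$U:=\{t=0\}\cong\CC^4$ has a $G$-invariant complement. After adding multiples of
$t$ to the $u_i$, we may assume that $G\subset GL(U)$ and that $G$ preserves
each~$f_i$. The form $f_3$ vanishes on the axis of any involution in $G$, so this
axis is a point or a line of~$S$. Define the \emph{weight}
\[
w(G):=3e+b,
\]
where $e$ is the number of reflections in $G$, and $b$ is the number of
involutions in $G$ whose axis is a line containing the axis of no reflection
in~$G$.

\subsection{The plane count}

\begin{lemma}\label{lem.count}
There are $27$ planes $P\subset X$ through $o$, and
\[
N=297+2\sum_{P\ni o}(k_P-10)\le297+2w(G).
\]
\end{lemma}

\begin{proof}
The planes through $o$ lie in the hyperplane $t=0$. Since $S$ contains no plane,
the planes of $X$ in this hyperplane are exactly the cones over the $27$ lines
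of~$S$. Each of them meets ten others in a line. Any other plane of $X$ cuts the
hyperplane in a line missing $o$, and this line lies in exactly one of the $27$
planes. By Lemma~\ref{lem.nodal}, $N=27+\sum_{P\ni o}(2k_P-10)$, which is the
stated equality.

By Corollary~\ref{cor.nodes}, it remains to show that
$\sum_{P\ni o}(r_P-1)\le w(G)$. Let $P$ be the cone over a line $L\subset S$.
In~\eqref{eq.M}, take $x_1=z$ and $y_1=t$, the other coordinates being linear
forms in~$u$. Then $M=[t]\oplus M'$. By Proposition~\ref{prop.blocks}, the
$r_P-1$ blocks other than $[t]$ and $M_0$ give distinct involutions $\tau_i\in G$
with axes in~$L$. A reflection arises in this way from at most three lines~$L$.

Any other $\tau_i$ has axis $L$, so it arises from one line only, and we claim
that it is counted by~$b$. In this case $\det M'$ is the product of an
irreducible conic and an irreducible cubic. A reflection in $G$ with axis on $L$
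would fix the coordinates $y$, and we could choose $x_2$ anti-invariant and $x_3$
invariant. Then $f$ would be even in $x_2$ and $\det M'$ would have a linear
factor, a contradiction.
\end{proof}

\subsection{Groups of large weight}

\begin{lemma}\label{lem.groups}
If $w(G)>24$, then either $X$ is split, or $S$ is the Clebsch surface and
$G=\SG_5$ is the group of permutations of the coordinates $s_0,\dots,s_4$.
\end{lemma}

\begin{proof}
An automorphism of $S$ lifts to a linear map preserving $f_3$, uniquely up to a
cube root of unity. Hence an involution of $S$ has only one such lift of
order~$2$, and $\det^3$ is a well-defined character of $\Aut S$. We go through
Theorem~\ref{th.surfaces}.

\smallskip
\emph{Type \eqref{S.small}.}
The groups other than $\SG_4$ have at most seven involutions. The group $\SG_4$
has nine, but three of them are commutators, so they have $\det^3=1$ and are not
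reflections. In either case $w(G)\le21$.

\smallskip
\emph{Type \eqref{S.Clebsch}.}
Here $G\subset\SG_5$, and the reflections are the transpositions. If $G$ has
none, then $w(G)\le15$. A proper subgroup of $\SG_5$ containing a transposition
is intransitive. It thus lies in $\SG_4$ or $\SG_3\times\ZZ/2$, and $w(G)\le21$
as above.

\smallskip
\emph{Types \eqref{S.Fermat} and \eqref{S.cyclic}.}
For $i<j$ and $\zeta^3=1$, let $\rho_{ij}^\zeta$ be the reflection
$(u_i,u_j)\mapsto(\zeta u_j,\zeta^{-1}u_i)$. Every involution in $G$ is either
some $\rho_{ij}^\zeta$ or a product $\rho_{ij}^\zeta\rho_{kl}^\eta$, where
$ij|kl$ is a partition of $\{1,2,3,4\}$. For type~\eqref{S.Fermat} this is clear.
For type~\eqref{S.cyclic}, the $\rho_{ij}^\zeta$ with $i,j\le3$ generate a
subgroup of $\Aut S$ of order~$54$, which is normal. All involutions of $S$ are
conjugate by Sylow's theorem, so $G$ lies in this subgroup. In particular, $G$
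fixes $u_4$ in this case.

Let $D\subset G$ be the subgroup of diagonal matrices; their entries are cube
roots of unity. Suppose first that $D$ fixes no monomial $u_iu_j$ with $i\ne j$.
Then it fixes at most one variable, and the invariant forms $f_1$, $f_2$ involve
no other variable. We may take this variable to be $u_4$, after renumbering in
type~\eqref{S.Fermat}. Now $F$ is the sum of a form in $u_1,u_2,u_3$ and a form
in $u_4,t,z$, so $X$ is split.

Suppose next that $D$ fixes such a monomial. We show that $w(G)\le24$. Only the
above list of involutions is used, so we may assume that the monomial
is~$u_1u_2$. Let $e_{ij}\in\{0,1,3\}$ be the number of reflections
$\rho_{ij}^\zeta$ in~$G$. Then $w(G)$ is the sum over the three partitions of
\[
w_{ij|kl}:=3(e_{ij}+e_{kl})+b_{ij|kl},
\]
where $b_{ij|kl}\le9$ is the contribution to $b$ of the products
$\rho_{ij}^\zeta\rho_{kl}^\eta$. If such a product is in $G$ and $e_{ij}>0$, then
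$\rho_{ij}^\zeta\in G$. This is obvious for $e_{ij}=3$; for $e_{ij}=1$, the only
reflection $\rho_{ij}^{\zeta'}\in G$ commutes with the product, which forces
$\zeta'=\zeta$. Thus
\begin{equation}\label{eq.b}
b_{ij|kl}=0\quad\text{unless}\quad e_{ij}=e_{kl}=0.
\end{equation}

For $\zeta\ne\zeta'$ we have
$\rho_{ij}^\zeta\rho_{ij}^{\zeta'}=\delta_{ij}^{\pm1}$, where $\delta_{ij}$
multiplies $u_i$ and $u_j$ by the two primitive cube roots of unity. Call the
pair $ij$ \emph{mixed} if $i\le2<j$. For a mixed pair, $\delta_{ij}$ moves
$u_1u_2$, so $\delta_{ij}\notin G$. It follows that $e_{ij}\le1$ and that $G$
contains at most one product $\rho_{ij}^\zeta\rho_{kl}^\eta$ for each $\eta$,
whence $b_{ij|kl}\le3$. By~\eqref{eq.b}, both $w_{13|24}$ and $w_{14|23}$ are at
most~$6$, and we are done if $w_{12|34}\le12$. Otherwise, $e_{12}=e_{34}=3$ and
$w_{12|34}=18$. Then $\delta_{12}\in G$, and $e_{ij}=0$ for all mixed pairs,
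because a reflection in a mixed pair conjugates $\delta_{12}$ to some
$\delta_{kl}^{\pm1}$ with $kl$ mixed. Hence $w(G)\le18+3+3=24$.
\end{proof}

\subsection{The Clebsch--Segre cubic}\label{s.CS}
Assume that $S$ is the Clebsch surface and $G=\SG_5$. Then $f_1=0$ and $f_2$ is
proportional to $\sum s_j^2$. Put $s_j=\sum_{m=1}^4\varepsilon^{jm}u_m$, where
$\varepsilon$ is a primitive fifth root of unity. Then
\[
\sum s_j^2=10(u_1u_4+u_2u_3),\qquad
\sum s_j^3=15(u_1^2u_3+u_2^2u_1+u_3^2u_4+u_4^2u_2).
\]
Thus, after rescaling, there are constants $a,c\in\CC$ such that
\begin{equation}\label{eq.family}
F=tz^2+u_1^2u_3+u_2^2u_1+u_3^2u_4+u_4^2u_2+2at(u_1u_4+u_2u_3)+ct^3.
\end{equation}

\begin{lemma}\label{lem.CS}
A smooth cubic~\eqref{eq.family} has at most $261$ planes, unless $a\ne0$ and
$4c=-7a^3$. In that case, it is the Clebsch--Segre cubic and has $357$ planes.
\end{lemma}

\begin{proof}
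Fifteen lines of $S$ join the axes of two disjoint transpositions. The cone $P$
over such a line is spanned by the axes of three commuting reflections, so $M$ is
diagonal in suitable coordinates. By Lemma~\ref{lem.nodal}, $\Delta$ consists of
three lines and a smooth cubic meeting transversally, and $k_P=12$.

The line $L=\{u_2=u_3=0\}\subset S$ is invariant under the dihedral group
$j\mapsto\pm j+\mathrm{const}$ of order~$10$. Any larger subgroup of $\SG_5$
containing this group is doubly transitive, hence irreducible on~$U$. So the
orbit of $L$ consists of the remaining twelve lines. If $P$ is the cone over $L$,
Lemma~\ref{lem.count} gives
\[
N=357+24(k_P-10).
\]
For this plane, with $x=(z,u_1,u_4)$, we have $M=[t]\oplus M'$, where
\[
M'=\begin{bmatrix}
u_3&at&\frac12u_2^2\\[2pt]
at&u_2&\frac12u_3^2\\[2pt]
\frac12u_2^2&\frac12u_3^2&2atu_2u_3+ct^3
\end{bmatrix}.
\]
Five nodes of $\Delta$ lie on the line $t=0$. The others are the points with
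$t=1$ at which $M'$ has rank~$1$. At such a point the first two rows are
proportional:
\[
u_2u_3=a^2,\qquad u_3^3=au_2^2,\qquad u_2^3=au_3^2.
\]
If $a=0$, there is one solution, so $k_P\le6$ and $N\le261$. If $a\ne0$, there
are five solutions, $(u_2,u_3)=(a\varepsilon^i,a\varepsilon^{-i})$. At each of
them, the rank is $1$ if and only if $u_3(2a^3+c)=\frac14u_2^4$, that is,
$4c=-7a^3$. Hence $k_P=10$ and $N=357$ if this relation holds, whereas $k_P=5$
and $N=237$ if it does not.

In the former case, rescaling $t$ and $z$ gives $a=2$ and $c=-14$. The
substitution
\[
x_j=s_j+2t\quad(0\le j\le4),\qquad x_5,x_6=-5t\pm z/\sqrt{-2}
\]
then yields $\sum x_i=0$ and $\sum x_i^3=15F$. This is the Clebsch--Segre cubic.
It is indeed smooth, since seven nonzero numbers with equal squares cannot add up
to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.Eckardt}]
If $N>345$, then $w(G)>24$ by Lemma~\ref{lem.count}, and
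Lemmas~\ref{lem.groups} and~\ref{lem.CS} apply.
\end{proof}

\section{Proofs of the main results}\label{S.proofs}

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
A smooth cubic with more than $345$ planes is an Eckardt cubic by
Theorem~\ref{th.reduction}. By Theorem~\ref{th.Eckardt}, it is the Clebsch--Segre
cubic or a split cubic. In the second case, it is the Fermat cubic or the
$351$-cubic by Lemma~\ref{lem.split}. The three plane counts are given by
Lemmas~\ref{lem.split} and~\ref{lem.CS}. \qed

\subsection{Proof of Theorem~\ref{th.real}}\label{proof.real}
Let $Y$ be a smooth real cubic with at least $357$ real planes. By
Theorem~\ref{th.main}, over $\CC$ it is the Fermat cubic or the Clebsch--Segre
cubic.

The $405$ planes of the Fermat cubic come in $15$ groups of $27$, one for each
partition of the six indices into pairs. They are given by equations
$x_i=\xi x_j$, $\xi^3=-1$, one for each pair. The automorphisms of this cubic
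preserve the Hessian $x_0\cdots x_5=0$, so any real structure is the standard
conjugation composed with a monomial map. If the underlying permutation is
nontrivial, it moves at least two partitions, and at most $351$ planes are real.
If it is trivial, at most one value of $\xi$ for each pair gives a real
hyperplane, and at most $15$ planes are real. So $Y$ is not the Fermat cubic.

Let $X$ be the Clebsch--Segre cubic, with its $21$ Eckardt points
$o_{ij}:=[e_i-e_j]$, where $e_0,\dots,e_6$ is the standard basis. In
\S\ref{s.CS} we have $o=o_{56}$. The $27$ lines of $S$ described there are real
in the coordinates $s_j$, so all planes through any $o_{ij}$ are real. Among them
are the $105$ planes spanned by three points $o_{ij}$ with disjoint pairs of
indices, and twelve more planes through each~$o_{ij}$. The latter are all
distinct, since the plane $t=u_2=u_3=0$ contains no $o_{ij}$ other than~$o$.
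Hence all $105+21\cdot12=357$ planes of $X$ are real.

Finally, let $A\in PGL_6(\CC)$ map $X$ to~$Y$. All planes of both cubics are
real, so $\bar A^{-1}A$ preserves each plane of~$X$. It therefore fixes each
point $o_{ij}$, which is the intersection of the planes through it. These points
include a projective frame. Thus $\bar A=A$, and $A$ is defined over~$\RR$. \qed

\begin{thebibliography}{99}

\bibitem{Beauville}
A.~Beauville, \emph{Vari\'et\'es de Prym et jacobiennes interm\'ediaires},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 309--391.

\bibitem{DIO}
A.~Degtyarev, I.~Itenberg, and J.~C. Ottem, \emph{Planes in cubic fourfolds},
Algebr. Geom. \textbf{10} (2023), no.~2, 228--258.

\bibitem{DGS}
P.~Delsarte, J.-M. Goethals, and J.~J. Seidel, \emph{Spherical codes and
designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

\bibitem{Dolgachev}
I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge
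University Press, 2012.

\bibitem{DD}
I.~Dolgachev and A.~Duncan, \emph{Automorphisms of cubic surfaces in positive
characteristic}, Izv. Math. \textbf{83} (2019), no.~3; arXiv:1712.01167.

\bibitem{Hartlieb}
M.~Hartlieb, \emph{A note on cubic fourfolds containing several planes},
arXiv:2509.06666.

\bibitem{Koike}
K.~Koike, \emph{On cubic fourfolds with an inductive structure},
arXiv:2106.06117.

\bibitem{LPZ}
R.~Laza, G.~Pearlstein, and Z.~Zhang, \emph{On the moduli space of pairs
consisting of a cubic threefold and a hyperplane}, Adv. Math. \textbf{340}
(2018), 684--722.

\bibitem{MM}
H.~Matsumura and P.~Monsky, \emph{On the automorphisms of hypersurfaces},
J. Math. Kyoto Univ. \textbf{3} (1963/64), 347--361.

\bibitem{Segre}
B.~Segre, \emph{The maximum number of lines lying on a quartic surface},
Quart. J. Math. Oxford Ser. \textbf{14} (1943), 86--96.

\bibitem{Stellari}
P.~Stellari, \emph{Singular cubic fourfolds containing a plane},
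arXiv:math/0404448.

\bibitem{Voisin}
C.~Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de $\PP^5$},
Invent. Math. \textbf{86} (1986), 577--601.

\end{thebibliography}

\end{document}
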